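\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rL}{\mathbf L}
\newcommand{\rV}{\mathbf V}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\GO}{\mathsf{GO}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GCf}{\mathsf{GC}_{\mathrm{fin}}}
\newcommand{\dP}{\mathbb P}
\newcommand{\dU}{\mathbb U}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cM}{\mathfrak M}
\newcommand{\cR}{\mathscr R}
\newcommand{\cF}{\mathscr F}
\newcommand{\cE}{\mathscr E}
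\newcommand{\cN}{\mathscr N}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\vg}{\vec\gamma}
\newcommand{\sq}{\subseteq}
\newcommand{\pu}{\varnothing}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hG}{\widehat G}

\begin{document}

\title{Ehrenfeucht's lemma without a definable linear ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a generic extension $\rL[x]$ of $\rL$ by a real in which
Ehrenfeucht's lemma holds and the non-empty finite sets have a
parameter-free definable choice function, although some countable
ordinal-definable set has no ordinal-definable linear ordering.
We also show that, over $\ZF$, Ehrenfeucht's lemma is equivalent to the
existence of such a choice function.
\end{abstract}

\section{Introduction}

A classical lemma of Ehrenfeucht \cite{ehr} says that if an element $b$ of
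a model of Peano arithmetic is definable from an element $a\ne b$, then $a$
and $b$ have different types. A model of $\ZF$ is said to satisfy
\emph{Ehrenfeucht's lemma}, $\EL$, if it has the same property. No
parameters are allowed, either in the definition or in the types. Fuchs,
Gitman and Hamkins proved that $\EL$ holds in all models of $\rV=\HOD$ and
fails in every extension by a Cohen real. They left the following open
\cite[Section 2]{fgh}.
\begin{quotation}
\noindent
\emph{Must a model of set theory which satisfies Ehrenfeucht's lemma
satisfy $\rV=\HOD$?}
\end{quotation}
The question belongs with the definable global forms of choice. We write
$\OD$ for ordinal-definable, and $\OD(A)$ for definable from $A$ and
ordinals. Consider these principles.
\begin{itemize}
\item[$\LM$:] (the Leibniz--Mycielski axiom \cite{ena}) any two distinct
sets are separated by an $\OD$ set.
\item[$\GO$:] some linear ordering of the universe is definable without
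parameters.
\item[$\GCf$:] some choice function on the class of non-empty finite sets
is definable without parameters.
\item[$\GC_n$:] the same for the class of $n$-element sets.
\end{itemize}
The class $\OD(A)$ has a well-ordering uniformly definable from $A$. So
$\GC_n$ is equivalent to the sentence ``every $n$-element set $A$ has an
element in $\OD(A)$'', and likewise for $\GCf$. Over $\ZF$ we have
\[
\rV=\HOD\ \Longrightarrow\ \LM\ \Longrightarrow\ \GO\
\Longrightarrow\ \GCf\,;
\]
see \cite{ena,fgh} for the second arrow.

Solovay constructed a model of $\ZF+\LM$ in which the axiom of choice fails
(see \cite{ena}). By Theorem~\ref{el} below, that model satisfies $\EL$. The
substance of the question therefore lies in $\ZFC$. There the familiar ways
of violating $\rV=\HOD$ destroy even $\GC_2$. This happens in the Cohen
extension \cite{ena,fgh}, and in the models of \cite{gl} and \cite{gkl},
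which contain an $\OD$ pair of non-$\OD$ sets. In the other direction,
Holy, Palmer and Schilhan have announced a model of G\"odel--Bernays set
theory with choice for sets, in which some class linearly orders the
universe and no class well-orders it \cite{hps}.

Our main result answers the question for $\ZFC$ in the negative, in a form
that no model of $\LM$ or $\GO$ could provide.

\begin{theorem}\label{mt}
There is a CCC generic extension $\rL[x]$ of\/ $\rL$ by a real, in which
$\EL$ and $\GCf$ hold, but some countable $\OD$ set, consisting of
countable sets of reals, has no $\OD$ linear ordering. Thus over $\ZFC$
neither $\EL$ nor $\GCf$ implies $\GO$, let alone $\LM$ or $\rV=\HOD$.
\end{theorem}

The next theorem identifies the exact strength of $\EL$. In particular,
$\EL$ is a first-order property of a model.

\begin{theorem}\label{el}
The following are equivalent for any model of\/ $\ZF$:
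{\rm(i)} it satisfies $\EL$;
{\rm(ii)} it satisfies $\GCf$;
{\rm(iii)} it satisfies the sentence ``$\GC_p$ holds for all primes $p$''.
\end{theorem}

No prime can be omitted from (iii), even in $\ZFC$, as the case
$\Pi=\{p\}$ of our last theorem shows. For instance, $\GC_2$ does not
imply $\EL$.

\begin{theorem}\label{pr}
Let $\Pi\in\rL$ be a non-empty set of primes. There is a CCC generic
extension of\/ $\rL$ by a real in which, for every $n\ge1$, $\GC_n$ fails
if and only if $n$ is a sum of primes from $\Pi$, repetitions allowed.
\end{theorem}

The key idea comes from Kanovei and Lyubetsky \cite{kl}. They showed that
Jensen's forcing \cite{jen} can be made invariant under a countable group,
in their case the group of finite flips. The generic reals of the extension
then form a single orbit, and so this orbit is definable.
Sections~\ref{s2}--\ref{s7} follow their scheme, with two changes. First,
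our group $\Ga$ carries a topology, and the group elements used to split a
condition must be dense in $\Ga$. (This is modelled on the essential range
of a cocycle in ergodic theory.) Second, the splitting is steered by rules
which bring every $\OD$ function on the orbit to a canonical form, in the
spirit of \cite{ksz}.

For suitable groups it follows that every set in $\rL[x]$ is
interdefinable, over the ordinals, either with $x$ or with the orbit of $x$
under an open subgroup (Theorem~\ref{class}). Ordinal definability then
behaves much as in a permutation model. For Theorem~\ref{mt} we use the
structure behind L\"auchli's proof \cite{lau} that choice for finite sets
does not imply the ordering principle, and for Theorem~\ref{pr} an analogue
of Mostowski's cyclic groups \cite{mos}.

One obstacle has no counterpart in permutation models: all \emph{finite
covers} of the closure of $\Ga$ have to split. Extreme amenability would
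ensure this, but an extremely amenable permutation group preserves a linear
ordering \cite{kpt}. We replace fixed points by invariant measures with
\emph{integer} values (Sections~\ref{s9} and~\ref{s10}).

\begin{remark}
Ordinal parameters make no difference to the principles above, but arbitrary
set parameters do: each of our models has a well-ordering definable from
$x$. We make no claim about the versions of $\GO$ and $\GC_n$ in which set
parameters are allowed.
\end{remark}

\section{Closed sets and thick forcing notions}\label{s2}

Fix a countable group $\Ga$ of permutations of a countable set. If $A$ is a
finite subset of that set, $\Ga_A$ is its pointwise stabilizer. The cosets
$\ga\Ga_A$ form a base for a group topology on $\Ga$. \textbf{We assume
that no $\Ga_A$ is trivial}, so that non-empty open sets are infinite.

The group acts on the right on $2^\Ga$ by $(z\ga)(\delta)=z(\ga\delta)$.
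Points of $2^\Ga$ are called reals. If $p\sq2^\Ga$ and $F\sq\Ga$, then
$pF=\bigcup_{g\in F}pg$. A closed set is identified with the tree coding
it, relative to a fixed enumeration of $\Ga$, and so is reinterpreted in
larger models. By compactness, inclusion and disjointness between finite
unions of translates of closed sets are absolute.

\begin{definition}
A \emph{thick forcing} is a family $\dP$ of non-empty closed subsets of
$2^\Ga$, ordered by inclusion and containing all non-empty clopen sets, such
that for each $p\in\dP$:
\begin{enumerate}
\item[(T1)] $p\ga\in\dP$ for all $\ga\in\Ga$;
\item[(T2)] if a clopen set $C$ meets $p$, then $q\sq p\cap C$ for some
$q\in\dP$;
\item[(T3)] if $\ga\ne1$, then some $q\in\dP$ satisfies $q\sq p$ and
$q\cap q\ga=\pu$;
\item[(T4)] if $O\sq\Ga$ is non-empty and open, then $q\cup q\ga\sq p$ for
some $\ga\in O$ and $q\in\dP$.
\end{enumerate}
\end{definition}

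By (T4) with $1\notin O$, and (T3), every condition has at least two points.

The non-empty clopen sets form a thick forcing $\dP_0$. Indeed, let a clopen
set $p$ depend on a finite set $D$ of coordinates. For (T3), pick $\delta$
with $\delta,\ga\delta\notin D$ and put
$q=\{z\in p: z(\delta)=0,\ z(\ga\delta)=1\}$. For (T4), pick $\ga\in O$ with
$\ga D\cap D=\pu$ and put $q=p\cap p\ga^{-1}$.

\begin{lemma}\label{gen}
Let $\dP$ be a thick forcing. Every generic filter has the form
$\cG_x=\{p\in\dP:x\in p\}$ for a unique real $x$, called a
\emph{$\dP$-generic real}. It is not in the ground model, every $x\ga$ is
$\dP$-generic, and $x\ga\ne x$ for $\ga\ne1$. If $r$ is closed and $\dot x$
is the name of $x$, then $p$ forces $\dot x\in r$ iff $p\sq r$.
\end{lemma}

\begin{proof}
If $r$ is closed and $p\not\sq r$, then (T2) gives a condition $q\sq p$
disjoint from $r$. So the conditions included in $r$ or disjoint from $r$
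are dense. Applied to clopen sets $r$, this shows that the intersection of a
generic filter, non-empty by compactness, is a single point $x$. Applied to
conditions $r$, it shows that the filter is $\cG_x$. Applied to singletons,
it shows that $x$ is new. The last claim follows too. The claims on $x\ga$
follow from (T1) and (T3).
\end{proof}

\section{Splitting construction over a thick forcing}

For $\vg=\langle\ga_0,\dots,\ga_{n-1}\rangle\in\Ga^n$ and $m\le n$ put
\[
F_m(\vg)=\{\ga_{n-1}^{i_{n-1}}\cdots\ga_{m}^{i_m}:
i_m,\dots,i_{n-1}\in\{0,1\}\},\qquad F(\vg)=F_0(\vg).
\]
Thus $F_n(\vg)=\{1\}$ and $F(\vg{}^\frown\ga)=F(\vg)\cup\ga F(\vg)$. The
empty sequence is denoted by $\Lambda$.

Let $\dP$ be a thick forcing. A \emph{system of height $n$} is a pair
$(p,\vg)\in\dP\times\Ga^n$. One may think of the sets $pg$, $g\in F(\vg)$,
as the top layer of a finite splitting scheme. A system $(q,\vec\delta)$
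\emph{extends} $(p,\vg)$ if $\vg$ is an initial segment of $\vec\delta$ and
$qF_n(\vec\delta)\sq p$. In this case $qF_m(\vec\delta)\sq pF_m(\vg)$ for
all $m\le n$, and hence extension is transitive. Shrinking $p$ is a special
case of extension.

\begin{definition}
A \emph{rule over $\dP$} is a set $\cR$ of systems such that for all
$(p,\vg)\in\cR$:
\begin{enumerate}
\item[(R1)] if $q\in\dP$ and $q\sq p$, then $(q,\vg)\in\cR$;
\item[(R2)] for every basic open $O\sq\Ga$ there are $\ga\in O$ and
$q\in\dP$ with $q\cup q\ga\sq p$ and $(q,\vg{}^\frown\ga)\in\cR$.
\end{enumerate}
\end{definition}

The set of all systems is a rule by (T4).

Consider a sequence of systems $(p_j,\vg_j)$, $j<\omega$, each extending the
previous one, with heights tending to infinity. The sequences $\vg_j$ are
initial segments of one infinite sequence $\langle\ga_n\rangle_{n<\omega}$.
Put
\[
U_m=\bigcap_j\,p_jF_m(\vg_j),
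\]
where $j$ runs over the systems of height at least $m$. The intersection is
decreasing, so $U_m$ is non-empty and closed, and
$U_m=U_{m+1}\cup U_{m+1}\ga_m$. Therefore, for each system $(p,\vg)$ of the
sequence with height $n\ge m$,
\begin{equation}\label{lim}
U_n\sq p\qquad\text{and}\qquad U_m=U_nF_m(\vg).
\end{equation}

\section{Jensen's extension of a thick forcing}

As in \cite{kl}, $\ZFC'$ is $\ZFC$ with the power set axiom replaced by the
existence of $\mathscr P(\omega)$. Let $\cM$ be a countable transitive model
of $\ZFC'$ which contains $\Ga$ and a thick forcing $\dP$, and in which both
are hereditarily countable.

\begin{definition}\label{ext}
Let $I\in\cM$ be the set of all pairs $k=(\cR,p)\in\cM$ such that $\cR$ is a
rule over $\dP$ and $(p,\Lambda)\in\cR$. A \emph{multisystem} is a function
$\Phi$ on a finite subset of $I$, such that each value $\Phi(\cR,p)$ belongs
to $\cR$ and extends $(p,\Lambda)$. A multisystem is extended by enlarging
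its domain and extending its values.

Fix a sequence of multisystems, each extending the previous one, which meets
every dense set of multisystems lying in $\cM$. Their values at $k\in I$ are
the \emph{$k$-systems}. By (R2) and genericity, the heights of the
$k$-systems tend to infinity. So they determine elements $\ga^k_n$ and closed
sets $U^k_m$ satisfying \eqref{lim}. For the same reason, every non-empty
open subset of $\Ga$ contains $\ga_n^k$ for infinitely many $n$. Put
\[
\dU=\{U^k_m\eta:\ k\in I,\ m<\omega,\ \eta\in\Ga\}.
\]
\end{definition}

\begin{lemma}\label{cover}
If $D\in\cM$ is pre-dense in $\dP$, then every $U\in\dU$ is a finite union
of members of\/ $\dU$, each included in a member of $D$.
\end{lemma}

\begin{proof}
We may assume that $D$ is open and dense. Let $U=U^k_m\eta$. By (R1) and
(T1), the top condition $p$ of a system $(p,\vg)$ of height $n\ge m$ can be
shrunk in finitely many steps, within its rule, so that $pg\eta\in D$ for all
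$g\in F_m(\vg)$. By genericity some $k$-system has this property. By
\eqref{lim}, $U$ is the union of the sets $U_n^kg\eta\sq pg\eta$,
$g\in F_m(\vg)$.
\end{proof}

\begin{lemma}\label{thick}
$\dP\cup\dU$ is a thick forcing, $\dU$ is dense in it, and every $D\in\cM$
pre-dense in $\dP$ is pre-dense in $\dP\cup\dU$.
\end{lemma}

\begin{proof}
(T1) is clear. For members of $\dU$, (T2) and (T3) follow from
Lemma~\ref{cover}, applied to the dense sets
\[
\{q: q\sq C\text{ or }q\cap C=\pu\}
\quad\text{and}\quad\{q:q\cap q\ga=\pu\}.
\]
To check (T4) for $U^k_m\eta$ and $O$, choose $n\ge m$ with
$\ga=\eta^{-1}\ga_n^k\eta\in O$ and put $q=U^k_{n+1}\eta$. Then
$q\cup q\ga=U^k_n\eta\sq U^k_m\eta$.

If $p\in\dP$ and $\cR$ is the rule consisting of all systems, then
$U_0^{(\cR,p)}\sq p$. So $\dU$ is dense. The last claim follows from
Lemma~\ref{cover}.
\end{proof}

\begin{lemma}\label{fin}
Let $k\in I$ and let $E\sq\Ga$ be finite. There is a $k$-system $(p,\vg)$
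with the following property, in any extension of the universe. If
$z\in U^k_0$ and $zE\sq U^k_0$, then $zE\sq wF(\vg)$ for some
$w\in p\cap z\Ga$.
\end{lemma}

\begin{proof}
By (T3), (R1) and genericity, there is a $k$-system $(p,\vg)$ such that
$p\cap p\eta=\pu$ for all $\eta\ne1$ in $FEF^{-1}$, where $F=F(\vg)$. By
\eqref{lim}, $U_0^k\sq pF$. Write $z=wg$ with $w\in p$ and $g\in F$. If
$\varepsilon\in E$, then likewise $z\varepsilon=w'g'$ with $w'\in p$ and
$g'\in F$. Then $w'=w\eta$ for $\eta=g\varepsilon g'^{-1}$. Hence $\eta=1$
and $w'=w$.
\end{proof}

\section{Forcing a real away from the new conditions}

We keep the assumptions of Definition~\ref{ext}. The next definition lists
what we need to know about a name for a real outside the orbit of $\dot x$.
The pair $(p,C)$ is to be read as ``$p$ forces that the real is in $C$''.

\begin{definition}
A \emph{remote name over $\dP$} is a set $c$ of pairs $(p,C)$, with
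$p\in\dP$ and $C$ clopen, such that:
\begin{enumerate}
\item[(N1)] if $(p,C),(p,C')\in c$, $q\in\dP$ and $q\sq p$, then
$(q,C\cap C')\in c$;
\item[(N2)] for all $p,p'\in\dP$ there are $(q,C)\in c$ and $q'\in\dP$ with
$q\sq p$, $q'\sq p'$ and $C\cap q'=\pu$;
\item[(N3)] for all $p\in\dP$ and $\theta\in\Ga$ there is $(q,C)\in c$ with
$q\sq p$ and $C\cap q\theta=\pu$.
\end{enumerate}
We say that $p$ \emph{keeps $c$ out of} a closed set $r$ if $(p,C)\in c$ for
some $C$ disjoint from $r$.
\end{definition}

\begin{theorem}[compare to Theorem 5.5 in \cite{kl}]\label{away}
If $c\in\cM$ is a remote name over $\dP$ and $U,U'\in\dU$, then $U$ is
covered by finitely many conditions of\/ $\dP$, each of which keeps $c$ out
of $U'$.
\end{theorem}

\begin{proof}
We may assume that $U=U_0^k\eta$ and $U'=U_0^l\eta'$. Consider the
multisystems $\Phi$, with $\Phi(k)=(p,\vg)$ and $\Phi(l)=(p',\vg')$, such
that
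\begin{equation}\label{keep}
pg\eta\ \text{ keeps $c$ out of }\ p'g'\eta'\qquad
\text{for all }g\in F(\vg),\ g'\in F(\vg').
\end{equation}
We claim that they form a dense set. Each instance of \eqref{keep} survives
shrinking $p$ and $p'$, so by (R1) it is enough to arrange one instance by
shrinking. If $k\ne l$, apply (N2) to $pg\eta$ and $p'g'\eta'$ and translate
back. If $k=l$, then $p=p'$. Apply (N3) to $pg\eta$ and
$\theta=(g\eta)^{-1}g'\eta'$, and replace $p$ by $q(g\eta)^{-1}$.

This dense set is in $\cM$, so some multisystem of the generic sequence
satisfies \eqref{keep}. By \eqref{lim}, the conditions $pg\eta$ cover $U$ and
the sets $p'g'\eta'$ cover $U'$. By (N1), each $pg\eta$ keeps $c$ out of
$U'$.
\end{proof}

\section{Jensen's forcing}

From now on $\Ga\in\rL$ is a permutation group on $\omega$, countable in
$\rL$. \textbf{This section takes place in $\rL$.} By $\diamondsuit$, fix
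sets $S_\lambda\sq\rL_\lambda$, $\lambda<\omega_1$, such that for each
$R\sq\rL_{\omega_1}$ we have $R\cap\rL_\lambda=S_\lambda$ for stationarily
many $\lambda$.

\begin{definition}
We define $\dP_\lambda$, $\cM_\lambda$ and $\dU_\lambda$ by induction on
$\lambda<\omega_1$. Put $\dP_\lambda=\dP_0\cup\bigcup_{\xi<\lambda}\dU_\xi$.
This is a countable thick forcing by Lemma~\ref{thick}. Let $\cM_\lambda$ be
a countable transitive model of $\ZFC'$ in which $\Ga$, $\dP_\lambda$,
$S_\lambda$ and $\langle\cM_\xi,\dU_\xi\rangle_{\xi<\lambda}$ are
hereditarily countable sets. Let $\dU_\lambda$ be obtained from
$\dP_\lambda$ and $\cM_\lambda$ by Definition~\ref{ext}. Finally, let
$\dP=\bigcup_{\lambda<\omega_1}\dP_\lambda$, a thick forcing.
\end{definition}

\begin{lemma}\label{pred}
If $D\in\cM_\lambda$ is pre-dense in $\dP_\lambda$, then it is pre-dense in
$\dP$. Every $\dU_\lambda$ is pre-dense in $\dP$.
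\end{lemma}

\begin{proof}
By induction on $\mu\ge\lambda$, $D$ is pre-dense in $\dP_\mu$. At successor
steps use Lemma~\ref{thick} and $D\in\cM_\mu$. The set
$\dU_\lambda\in\cM_{\lambda+1}$ is dense in $\dP_{\lambda+1}$, so the first
claim applies to it.
\end{proof}

Say that $\lambda$ \emph{captures} $R\sq\rL_{\omega_1}$ if
$\Ga\in\rL_\lambda$, $\dP\cap\rL_\lambda=\dP_\lambda$,
$R\cap\rL_\lambda\in\cM_\lambda$, and
\[
\langle\rL_\lambda;\in,\dP_\lambda,R\cap\rL_\lambda\rangle\prec
\langle\rL_{\omega_1};\in,\dP,R\rangle.
\]

\begin{lemma}\label{capt}
Every $R\sq\rL_{\omega_1}$ is captured by unboundedly many
$\lambda<\omega_1$.
\end{lemma}

\begin{proof}
The requirement $R\cap\rL_\lambda\in\cM_\lambda$ holds on a stationary set,
since $S_\lambda\in\cM_\lambda$. The others hold on a club.
\end{proof}

\begin{corollary}
$\dP$ satisfies CCC.
\end{corollary}

\begin{proof}
If $\lambda$ captures a maximal antichain $R$, then $R\cap\rL_\lambda$ is
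pre-dense in $\dP_\lambda$, hence in $\dP$. So $R=R\cap\rL_\lambda$.
\end{proof}

\section{The model}\label{s7}

Let $x$ be $\dP$-generic over $\rL$. \textbf{We work in $\rL[x]$}, and put
$X=x\Ga$. Recall that all constructible sets are $\OD$.

\begin{lemma}[compare to Lemma 7.4 in \cite{kl}]\label{only}
$X$ is the set of all reals $\dP$-generic over $\rL$. Hence $X$ is $\OD$,
and every set has the form $f(x)$ for an $\OD$ function $f$ with domain $X$.
\end{lemma}

\begin{proof}
The points of $X$ are generic by Lemma~\ref{gen}. Let $y\notin X$ be a real.
Choose a name $\dot y$ for it which all conditions force to be a real outside
$\dot x\Ga$. (Where a given name fails to be so, change it to name a
constructible real.) Let $c\in\rL$ be the set of pairs $(p,C)$ such that $p$
forces $\dot y\in C$.

This is a remote name over $\dP$. (N1) is clear. For (N2), split $2^\Ga$
into two clopen sets both meeting $p'$. Let $q\sq p$ force $\dot y$ into one
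of them, and let $q'\sq p'$ be included in the other. For (N3), find
$q\sq p$ and a clopen $C$ such that $q$ forces $\dot y\in C$ and
$\dot x\theta\notin C$. Then $q\theta\cap C=\pu$ by Lemma~\ref{gen}.

Let $\lambda$ capture $c$. Then $c\cap\rL_\lambda\in\cM_\lambda$ is a remote
name over $\dP_\lambda$. By Lemma~\ref{pred}, $x\in U$ for some
$U\in\dU_\lambda$. For each $U'\in\dU_\lambda$, Theorem~\ref{away} gives a
condition in $\cG_x$ which keeps $c$ out of $U'$, so that $y\notin U'$. Thus
$\cG_y$ misses the pre-dense set $\dU_\lambda$, and $y$ is not generic.

For the last claim, if $\tau\in\rL$ is a name for the given set, let $f(z)$
be the value of $\tau$ under $\cG_z$.
\end{proof}

Each $z\in X$ is generic and satisfies $\rL[z]=\rL[x]$. So if $p$ forces a
statement about $\dot x$ and constructible parameters, then that statement is
true of every $z\in p\cap X$. For $B\sq X$ put
\[
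N_B=\{\ga\in\Ga:x\ga\in B\}.
\]

\begin{lemma}\label{dense}
If $B\sq X$ is non-empty and $\OD$, then $N_B$ is dense in $\Ga$.
\end{lemma}

\begin{proof}
Let $z=x\eta\in B$. Some $p\in\cG_z$ forces that $\dot x$ satisfies the
definition of $B$, and then $p\cap X\sq B$. Let $O$ be a basic open set. By
(T4) and the genericity of $z$, there are $q\in\cG_z$ and $\ga\in O$ with
$q\ga\sq p$. Then $z\ga\in B$. So $\eta^{-1}N_B$ is dense, and so is $N_B$.
\end{proof}

\begin{corollary}\label{01}
An $\OD$ subset of $X$ which is invariant under an open subgroup of\/ $\Ga$
is either empty or equal to $X$.\qed
\end{corollary}

By a \emph{neighbourhood of $z\in X$} we mean an $\OD$ set $B$ with
$z\in B\sq X$. The rules were introduced for the sake of the next theorem.

\begin{theorem}[thinning]\label{thin}
Let $\cF$ be an $\OD$ family of finite subsets of $X$, closed under subsets.
Suppose that a family $\cE$ of finite subsets of\/ $\Ga$, not necessarily
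$\OD$, satisfies the following.
\begin{enumerate}
\item[\rm(a)] $\{1\}\in\cE$, and $xF\in\cF$ for all $F\in\cE$.
\item[\rm(b)] If $F\in\cE$, $B$ is a neighbourhood of $x$, and $O\sq\Ga$ is
a basic open set, then $F\cup\ga F\in\cE$ for some $\ga\in N_B\cap O$.
\end{enumerate}
Then $x$ has a neighbourhood all of whose finite subsets belong to $\cF$.
\end{theorem}

\begin{proof}
Let $p_0\in\cG_x$ force (a) and (b) for a name $\dot\cE$, with $X$ and $\cF$
replaced by their definitions. In $\rL$, put
\[
\cR=\{(p,\vg):\ p\sq p_0\text{ and $p$ forces }F(\vg)\in\dot\cE\}.
\]
This is a rule over $\dP$. (R1) is clear. For (R2), let $(p,\vg)\in\cR$ and
apply (b) in the forcing language to the neighbourhood $p\cap X$. We get
$q\sq p$ and $\ga\in O$ such that $q$ forces $\dot x\ga\in p$ and
$F(\vg{}^\frown\ga)\in\dot\cE$. Then $q\ga\sq p$ by Lemma~\ref{gen}.

Let $p_1\sq p_0$ be any condition. Then $(p_1,\Lambda)\in\cR$ by (a). If
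$\lambda$ captures $\cR$ and $p_1\in\dP_\lambda$, then
$k=(\cR\cap\rL_\lambda,p_1)$ is one of the indices used at stage $\lambda$.
The condition $U^k_0$ is included in $p_1$, and all $k$-systems belong to
$\cR$. Thus the conditions $U_0^k$ arising in this way form a constructible
set which is dense below $p_0$. Choose one that contains $x$, and put
$B=U^k_0\cap X$.

A finite subset of $B$ has the form $xE$ with $E\sq\Ga$ finite. By
Lemma~\ref{fin}, there are $(p,\vg)\in\cR$ and $w\in p\cap X$ with
$xE\sq wF(\vg)$. Since $p$ forces $\dot xF(\vg)\in\cF$, we have
$wF(\vg)\in\cF$. Hence $xE\in\cF$.
\end{proof}

\section{The sets of the model}

We continue to work in $\rL[x]$. Let $G$ be the closure of $\Ga$ in
$\Sym(\omega)$, and $G_A$ the pointwise stabilizer of $A$ in $G$. We identify
$\Ga/\Ga_A$ with $G/G_A$. For a subgroup $H$ of $\Ga$, let
$X/H=\{zH:z\in X\}$.

The following is a version of a standard notion of model theory; see
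\cite{eim}.

\begin{definition}\label{fc}
A \emph{finite cover} of $G$ consists of a finite-to-one surjection
$\rho:W\to G/G_A$, where $A$ is finite, and a closed subgroup $\hG$ of
$G\times\Sym(W)$ which projects onto $G$, such that
$\rho(\varphi(w))=h\rho(w)$ for all $(h,\varphi)\in\hG$ and $w\in W$. It
\emph{splits} if there is a continuous homomorphism $h\mapsto\varphi_h$ from
$G$ to $\Sym(W)$ whose graph is included in $\hG$.
\end{definition}

\begin{theorem}\label{class}
Suppose that all finite covers of $G$ split. Then every set $a$ is of one of
the following two kinds.
\begin{enumerate}
\item[\rm(I)] $a=f(x)$ for an $\OD$ injection $f$ defined on a neighbourhood
of $x$.
\item[\rm(II)] $a=k(xH)$ for an $\OD$ open subgroup $H$ of\/ $\Ga$ and an
$\OD$ injection $k$ defined on $X/H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $a=f(x)$, where $f$ is an $\OD$ function on $X$. Call $z\in X$
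\emph{algebraic} if $f[B\cap z\Ga_A]$ is finite for some neighbourhood $B$ of
$z$ and some finite $A$. The set of algebraic points is $\OD$.

\medskip
\emph{Case 1: $x$ is not algebraic.} The argument here is a local form of
Neumann's separation lemma for permutation groups. Let $\cF$ consist of the
finite sets of non-algebraic points on which $f$ is injective, and let
$\cE=\{F\ne\pu:xF\in\cF\}$. Theorem~\ref{thin} will give (I) once we check
(b).

Let $F$, $B$ and $O=\ga_0\Ga_A$ be as in (b). Shrinking $B$, we may assume
that $zF\in\cF$ for all $z\in B$. It suffices to find $z\in B\cap xO$ with
$f[zF]\cap f[xF]=\pu$. Suppose that there is none.

For $d\in X/\Ga_A$, a \emph{transversal at $d$} is a set which meets $f[zF]$
for every $z\in B\cap d$. If finite transversals at $d$ exist, let $E_d$ be
the union of those of the least possible size $n$. Otherwise let $E_d=\pu$.
There are at most $|F|^n$ transversals of size $n$. Indeed, a set of size
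less than $n$ misses some $f[zF]$, and any transversal including that set
contains one of the $|F|$ points of $f[zF]$. So all of them are found by a
search of depth $n$ with $|F|$ options at each step. Thus every $E_d$ is
finite, and the map $d\mapsto E_d$ is $\OD$.

By our supposition, $f[xF]$ is a finite transversal at $d=xO$, and
$B\cap d\ne\pu$ by Lemma~\ref{dense}. So $f(zg)\in E_d$ for some
$z\in B\cap d$ and $g\in F$. The set
\[
B'=\{z'\in B:f(z'g)\in E_{z'\Ga_A}\}
\]
is a neighbourhood of $z$, and $f$ maps
$(B'\cap z\Ga_A)g=B'g\cap zg\Ga_{g^{-1}A}$ into $E_d$. Hence $zg$ is
algebraic. This contradicts $zF\in\cF$.

\medskip
\emph{Case 2: $x$ is algebraic.} Fix a neighbourhood $B$ of $x$ and a finite
$A$ such that $f[B\cap x\Ga_A]$ has a finite size $m$. By
Corollary~\ref{01}, $f[B\cap z\Ga_A]$ has size $m$ for every $z\in X$. For
$\delta\in N_B$ put
\[
w(\delta)=(\delta\Ga_A,f(x\delta)).
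\]
Let $W$ be the range of $w$, and $\rho:W\to G/G_A$ the first projection. All
fibres of $\rho$ have size $m$.

Let $\cN$ be the family of the sets $N_C$, where $C$ is a neighbourhood of
$x$. Its members are dense, it is closed under finite intersections, and
$N\ga^{-1}\in\cN$ whenever $\ga\in N\in\cN$. Let $\hG$ be the set of all
pairs $(h,\varphi)\in G\times\Sym(W)$ such that:
\begin{enumerate}
\item[$(*)$] for every finite $F\sq N_B$, every $N\in\cN$ and every open
$O\sq G$ containing $h$, there is $\ga\in N\cap O$ such that
$\ga F\sq N_B$ and $w(\ga\delta)=\varphi(w(\delta))$ for all $\delta\in F$.
\end{enumerate}
We claim that $\hG$ is a finite cover. It is clearly closed. Also
$\rho(\varphi(v))=h\rho(v)$ for all $v\in W$, because
$\ga\delta G_A=h\delta G_A$ when $\ga$ is close to $h$.

\emph{$\hG$ projects onto $G$.} Given $h$, take an ultrafilter on $\Ga$
containing all the sets $N\cap O$ with $N\in\cN$ and $O\ni h$ open. Let
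$\delta\in N_B$. For almost all $\ga$ we have $\ga\delta\in N_B$, and
$w(\ga\delta)$ lies in the finite fibre over $h\delta G_A$. So
$w(\ga\delta)$ takes one value $w_h(\delta)$ for almost all $\ga$. For fixed
$\delta,\delta'$, the truth value of $f(z\delta)=f(z\delta')$ is constant as
$z$ ranges over a neighbourhood of $x$. It follows that
$w(\delta)=w(\delta')$ iff $w_h(\delta)=w_h(\delta')$. Thus
$\varphi(w(\delta))=w_h(\delta)$ defines an injection, which maps the fibre
over each $d$ into the fibre over $hd$. The fibres have the same finite size,
so $\varphi\in\Sym(W)$. Clearly $(h,\varphi)$ satisfies $(*)$.

\emph{$\hG$ is a group.} Let $(h,\varphi),(h',\varphi')\in\hG$, and let $F$,
$N$ and $O\ni hh'$ be given. Choose open $O_1\ni h$ and $O_2\ni h'$ with
$O_1O_2\sq O$. Apply $(*)$ for $(h',\varphi')$ to $F,N,O_2$, obtaining
$\ga'$. Then apply $(*)$ for $(h,\varphi)$ to $\ga'F$, $N\ga'^{-1}$, $O_1$,
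obtaining $\ga$. The product $\ga\ga'$ witnesses $(*)$ for
$(hh',\varphi\varphi')$. So $\hG$ is a semigroup. Its part $K$ over $1\in G$
is a non-empty closed subsemigroup of the compact group of permutations
preserving every fibre. Hence $K$ is a group. Finally, the product of
$(h,\varphi)$ with an element of $\hG$ over $h^{-1}$ lies in $K$, so
$(h,\varphi)$ is invertible in $\hG$.

By hypothesis there is a splitting $h\mapsto\varphi_h$. Choose a subgroup
$\Delta=\Ga_{A'}$ such that $\varphi_u$ fixes $w(1)$ for all $u\in\Delta$.
Let $\cF$ consist of the finite subsets of $X$ on which $f(z)$ depends only
on $z\Delta$. Let $\cE$ consist of the finite sets $F\sq N_B$ such that
\[
w(\delta)=\varphi_\delta(w(1))\quad\text{for all }\delta\in F.
\]
Then (a) of Theorem~\ref{thin} holds by the choice of $\Delta$. To check (b),
let $F\in\cE$, $N\in\cN$ and a basic open $O\sq\Ga$ be given, and pick
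$h\in O$. By $(*)$ for $(h,\varphi_h)$, there is $\ga\in N\cap O$, so close
to $h$ that $\varphi_\ga$ and $\varphi_h$ agree on $w[F]$, such that for all
$\delta\in F$ we have $\ga\delta\in N_B$ and
\[
w(\ga\delta)=\varphi_h(w(\delta))=\varphi_\ga(w(\delta))
=\varphi_{\ga\delta}(w(1)).
\]
Thus $F\cup\ga F\in\cE$.

Theorem~\ref{thin} now gives a neighbourhood $B'$ of $x$ on which $f(z)$
depends only on $z\Delta$. By Lemma~\ref{dense}, $B'$ meets every coset
$z\Delta$. Let $f'(z)$ be the value of $f$ on $B'\cap z\Delta$. Then $f'$ is
$\OD$ and $\Delta$-invariant, and $f'(x)=a$. For each $\ga\in\Ga$, the $\OD$
set $\{z:f'(z\ga)=f'(z)\}$ is invariant under $\Delta\cap\ga\Delta\ga^{-1}$.
So it is empty or equal to $X$. The elements $\ga$ for which it equals $X$
form an $\OD$ subgroup $H\supseteq\Delta$, and $f'(z)=f'(z')$ iff $zH=z'H$.
Putting $k(zH)=f'(z)$, we obtain (II).
\end{proof}

\begin{corollary}\label{orb}
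Suppose that all finite covers of $G$ split, and that a non-empty finite set
$A$ has no element in $\OD(A)$. Then there is an open subgroup $H$ of\/ $\Ga$
such that $|A|$ is a sum of indices of proper open subgroups of $H$.
\end{corollary}

\begin{proof}
If $A$ were of kind (I), then $x$, and hence every set, would be $\OD(A)$.
So $A=k(xH)$ as in (II). Let $a\in A$. Suppose that $a=f(x)$ as in (I). Then
$\{z:f(z)\in k(zH)\}$ is a neighbourhood of $x$ which meets $xH$ in a finite
set. This contradicts Lemma~\ref{dense}, since $H$ is open and has no
isolated points. So $a=k'(xH')$ as in (II).

The set $O_a=\{k'(zH'):z\in xH\}$ is $\OD(A)$, contains $a$, and has size
$[H:H\cap H']$. It is the least $\OD(A)$ set containing $a$. Indeed, any
$\OD(A)$ set has the form $j(xH)$ for an $\OD$ function $j$ on $X/H$. If it
contains $a$, then $\{z:k'(zH')\in j(zH)\}=X$ by Corollary~\ref{01}, and so
it includes $O_a$. Therefore the sets $O_a$, $a\in A$, partition $A$. None of
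them is a singleton, by the assumption on $A$.
\end{proof}

\section{Finite covers and integer charges}\label{s9}

This section and the next are carried out in $\ZFC$. Let $G$ be a closed
subgroup of $\Sym(\omega)$. A \emph{flow} is a non-empty zero-dimensional
compact Hausdorff space $Z$ with a continuous action of $G$. A \emph{charge}
on $Z$ is a finitely additive function $\mu$ from the clopen sets to $\dZ$
with $\mu(Z)=1$. Negative values are allowed.

\begin{prop}\label{split}
Suppose that every flow of $G$ has an invariant charge. Then:
\begin{enumerate}
\item[\rm(i)] no open subgroup of $G$ has a proper open subgroup of finite
index;
\item[\rm(ii)] all finite covers of $G$ split.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $H'\le H$ be open, with finite index $m$. The sections of the map
$G/H'\to G/H$ form a flow. According to their value at the coset $H$, they
fall into $m$ clopen sets, which $H$ permutes transitively. So $m$ divides
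$1$.

(ii) Let $\hG$ be a finite cover. The fibres of $\hG\to G$ are compact. By
Zorn's lemma, $\hG$ has a minimal closed subgroup $G_0$ projecting onto $G$.
The kernel $K$ of $G_0\to G$ is profinite, and $G_0/K\cong G$ topologically
by the open mapping theorem for Polish groups. It suffices to show that $K$
acts trivially on $W$, for then $G_0$ is the graph of a splitting.

We begin with the Frattini argument, which is standard for minimal covers
(see \cite{eim}). Let $P$ be a Sylow subgroup of $K$. Its conjugates in $G_0$
are conjugate to it in $K$, so its normalizer in $G_0$ projects onto $G$. By
minimality, $P$ is normal. Hence all finite continuous quotients of $K$ are
nilpotent.

Let $K'$ be the closed commutator subgroup of $K$. For each $K$-orbit
$d\sq W$, which is finite, let $\Sigma_d$ be the set of $K'$-orbits in $d$.
If $|d|>1$ then $|\Sigma_d|>1$. This is because a proper subgroup of a finite
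nilpotent group, here a point stabilizer, lies in a normal subgroup of prime
index. The group $K$ induces on $\Sigma_d$ a transitive, hence simply
transitive, abelian group $Q_d$.

Thus $\Sigma=\prod_d\Sigma_d$ is a torsor of the profinite abelian group
$Q=\prod_dQ_d$. Since $K$ and $K'$ are normal in $G_0$, the group $G_0$ acts
continuously on $\Sigma$ by affine maps, that is, by maps preserving the
operation $\sigma-\sigma'+\sigma''$. The subgroup $K$ acts by translations,
which form a closed subgroup $\bar K$ of $Q$. Consequently $Z=\Sigma/K$ is a
torsor of the profinite abelian group $Q/\bar K$, and is a flow on which $G$
acts by affine maps.

Let $\mu$ be an invariant charge on $Z$. For every open subgroup $D$ of
$Q/\bar K$, the sum
\[
b_D=\sum_{\xi\in Z/D}\mu(\xi)\,\xi
\]
is a well-defined point of the finite torsor $Z/D$, because its coefficients
are integers with sum $1$. By additivity the points $b_D$ cohere, and so
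determine a point $b\in Z$. Every affine homeomorphism preserving $\mu$ fixes
$b$. Hence $G$ fixes $b$.

Write $b=K\sigma$ with $\sigma\in\Sigma$. The stabilizer of $\sigma$ in $G_0$
is closed and projects onto $G$, so it equals $G_0$. In particular, $K$ fixes
$\sigma$. Since $K$ is transitive on each $\Sigma_d$, every $\Sigma_d$ is a
singleton. Therefore every $K$-orbit $d$ is a singleton.
\end{proof}

\section{Selection structures}\label{s10}

A \emph{selection structure} is a set with a function $s$ which chooses an
element from each of its non-empty finite subsets. We regard it as a
relational structure, with one $n$-ary relation for each $n\ge2$. The finite
selection structures equipped with an arbitrary linear ordering form a
Fra\"\i ss\'e class: to amalgamate, merge the orderings and define $s$
arbitrarily on the new subsets. Let $(\omega,s,<)$ be its limit. The reduct
$\mathbf S=(\omega,s)$ has the extension property for finite selection
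structures, so it is homogeneous too. Put $G=\Aut(\mathbf S)$ and
$G^<=\Aut(\omega,s,<)$.

We use two published theorems.
\begin{itemize}
\item (Abramson and Harrington \cite{ah}; Ne\v set\v ril and R\"odl
\cite{nr}.) Fix positive integers $k_1,\dots,k_r$. Consider the finite
linearly ordered sets in which each $n$-element subset, $1\le n\le r$, carries
one of $k_n$ labels. This class has the \emph{Ramsey property}: for any $A,B$
in it there is $C$ in it such that every $2$-colouring of the copies of $A$ in
$C$ is constant on the copies of $A$ inside some copy of $B$.
\item (Kechris, Pestov and Todorcevic \cite[Theorem 4.7]{kpt}.) If a
Fra\"\i ss\'e class of linearly ordered structures has the Ramsey property,
then every continuous action of the automorphism group of its limit on a
non-empty compact Hausdorff space has a fixed point.
\end{itemize}
In an ordered selection structure, $s$ amounts to labelling each $n$-element
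set by the position of its chosen element. So the first theorem, with $k_n=n$
and $r=|B|$, gives the Ramsey property for our class; larger subsets of $C$
are labelled arbitrarily. By the second theorem, \emph{$G^<$ has a fixed point
in every flow of $G$}.

No linear ordering of $\omega$ is invariant under $G$. The next lemma
provides a substitute. Its proof imitates Moore's way of filling horns in a
simplicial group.

\begin{lemma}\label{mu}
One can assign to each finite selection structure $A$ a formal integer
combination $\mu_A$ of linear orderings of $A$, with coefficients summing to
$1$, so that isomorphisms preserve the assignment, and restricting the
orderings to a subset $B\sq A$ takes $\mu_A$ to $\mu_B$.
\end{lemma}

\begin{proof}
Let $\partial_a$ delete a point $a$ from an ordering, and let $\iota_a$ add
$a$ as a new greatest point. Extend both operations linearly. Then
$\partial_a\iota_a$ is the identity, and for $a\ne b$ we have
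$\partial_b\iota_a=\iota_a\partial_b$ and
$\partial_a\partial_b=\partial_b\partial_a$.

We argue by induction on $n=|A|$. Let $\mu_\pu$ be the empty ordering, with
coefficient $1$. If $n>0$, enumerate $A$ by $a_1=s(A)$,
$a_2=s(A\smallsetminus\{a_1\})$, and so on. Write
$A_i=A\smallsetminus\{a_i\}$ and $A_{ij}=A_i\cap A_j$. Put $\nu_0=0$ and
\[
\nu_i=\nu_{i-1}+\iota_{a_i}\bigl(\mu_{A_i}-\partial_{a_i}\nu_{i-1}\bigr),
\qquad 1\le i\le n.
\]
We show by induction on $i$ that $\partial_{a_j}\nu_i=\mu_{A_j}$ for all
$j\le i$. This is immediate for $j=i$. For $j<i$,
\[
\partial_{a_j}\nu_i
=\mu_{A_j}+\iota_{a_i}\bigl(\partial_{a_j}\mu_{A_i}
-\partial_{a_i}\mu_{A_j}\bigr)
=\mu_{A_j}+\iota_{a_i}\bigl(\mu_{A_{ij}}-\mu_{A_{ij}}\bigr)=\mu_{A_j}.
\]
So $\mu_A=\nu_n$ restricts correctly to all subsets. Restricting to $\pu$
shows that its coefficients sum to $1$. The construction involves no choices,
so it is preserved by isomorphisms.
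\end{proof}

\begin{theorem}\label{charge}
Every flow of $G=\Aut(\mathbf S)$ has an invariant charge.
\end{theorem}

\begin{proof}
Let $z_0$ be a point of the flow $Z$ fixed by $G^<$. Let $A\sq\omega$ be
finite, and let $\prec$ be a linear ordering of $A$. The structure
$(A,s,\prec)$ embeds into $(\omega,s,<)$, and $\mathbf S$ is homogeneous. So
there is $g\in G$ which \emph{induces} $\prec$, in the sense that $a\prec b$
iff $g^{-1}a<g^{-1}b$ for $a,b\in A$. If $g'$ also induces $\prec$, then the
map $g^{-1}a\mapsto g'^{-1}a$, $a\in A$, extends to some $t\in G^<$. Then
$u=g'tg^{-1}\in G_A$ and $g'z_0=ugz_0$. Thus the $G_A$-orbit of $gz_0$
depends only on $\prec$. Denote it by $Z_\prec$.

By compactness, each clopen set $C\sq Z$ is invariant under $G_A$ for some
finite $A$. Let $\mu(C)$ be the sum of the coefficients in $\mu_A$ of those
orderings $\prec$ for which $Z_\prec\sq C$. By the restriction property in
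Lemma~\ref{mu}, this sum does not change when $A$ is enlarged. So $\mu$ is
well defined and finitely additive, and $\mu(Z)=1$.

If $h\in G$, then $hC$ is $G_{hA}$-invariant. Moreover $h$ takes $\mu_A$ to
$\mu_{hA}$, and takes $Z_\prec$ to $Z_{\prec'}$, where $\prec'$ is the image
of $\prec$ on $hA$. Hence $\mu(hC)=\mu(C)$.
\end{proof}

\section{Choice from finite sets}

\begin{proof}[Proof of Theorem \ref{el}]
We argue inside the model, so that finiteness and iteration are understood
internally. Clearly (ii) implies (iii).

Assume (ii), and let $b\ne a$ be definable from $a$. Then $b=f(a)$ for a
total class function $f$ definable without parameters. We adapt the parity
argument of \cite{ehr,fgh} to define, without parameters, a colouring $\chi$
with values $0,1,2$ such that $\chi(u)\ne\chi(f(u))$ whenever $f(u)\ne u$.
Then $\chi(a)\ne\chi(b)$, which gives (i).

Suppose that the orbit $\{f^n(u):n<\omega\}$ is finite. It ends in a cycle.
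Let $v$ be the chosen element of that cycle, and let $n$ be least with
$f^n(u)=v$. Put $\chi(u)=2$ if $n=0$, and $\chi(u)=n\bmod2$ otherwise.

On the sets with infinite orbits, define an equivalence relation by
$u\equiv v$ iff $f^m(u)=f^n(v)$ for some $m,n$ of the same parity. Represent
its classes by sets $[u]$, using Scott's trick. We have $[u]\ne[f(u)]$ and
$[u]=[f(f(u))]$. So the pair $\{[u],[f(u)]\}$ is the same for $u$ and for
$f(u)$. Put $\chi(u)=0$ if $[u]$ is the chosen element of this pair, and
$\chi(u)=1$ otherwise. This colouring is as required.

Now suppose that (ii) fails, so that some set $A$ of finite size $n>0$ has no
element in $\OD(A)$. Let $T$ be a minimal non-empty $\OD(A)$ set of bijections
$n\to A$. Then $|T|>1$. For $\sigma\in\Sym(n)$, the set
$T\sigma=\{e\sigma:e\in T\}$ is also a minimal $\OD(A)$ set, so it equals $T$
or is disjoint from $T$. Hence $\{\sigma:T\sigma=T\}$ is a non-trivial group.
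Choose $\sigma$ in it of prime order $p$, and choose $e\in T$.

The pair $b=(e\sigma,\sigma)$ is definable from $a=(e,\sigma)$, and $b\ne a$.
Since $\sigma$ is $\OD$ and $T$ is minimal, $a$ and $b$ belong to the same
$\OD$ sets. So they have the same type, and (i) fails.

For $e'\in T$ let $C(e')=\{e'\sigma^i:i<p\}$. If $\GC_p$ held, the set of
those $e'\in T$ which are the chosen element of $C(e')$ would be a non-empty
proper $\OD(A)$ subset of $T$. So (iii) fails too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pr}]
Call $d\ge1$ a $\Pi$-number if all its prime factors lie in $\Pi$. Let
$\Ga=\dZ$ act by translation on the disjoint union of the groups $\dZ/d\dZ$,
where $d$ runs over the $\Pi$-numbers. The open subgroups of $\Ga$ are the
corresponding groups $d\dZ$, and $G=\prod_{p\in\Pi}\dZ_p$ is a product of
groups of $p$-adic integers. Form $\rL[x]$ as in Section~\ref{s7}.

In a finite cover $\hG$ of $G$, the set $W$ is finite. Take
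$(1,\varphi)\in\hG$, where $1$ now denotes the generator of $\dZ$. Choose
$m\ge1$ with no prime factors in $\Pi$ such that the order of $\varphi^m$ is a
$\Pi$-number. Then $m$ is a topological generator of $G$, and the closed
subgroup generated by $(m,\varphi^m)$ is the graph of a splitting. So
Corollary~\ref{orb} applies. If $\GC_n$ fails, then $n$ is a sum of
$\Pi$-numbers greater than $1$, and hence a sum of primes from $\Pi$.

Conversely, let $n=p_1+\dots+p_r$ with all $p_i\in\Pi$. The disjoint union of
the sets $X/p_i\dZ$ is an $\OD$ set of size $n$. By Corollary~\ref{01} it has
no $\OD$ element. So $\GC_n$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
In $\rL$, take the structure $(\omega,s,<)$ of Section~\ref{s10}. Take also a
countable group $\Ga\le\Aut(\mathbf S)$ such that every finite partial
isomorphism of $\mathbf S$ extends to an element of $\Ga$. No $\Ga_A$ is
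trivial, because every one-point extension of $A$ is realized at least twice.
Form $\rL[x]$ as in Section~\ref{s7}. The defining properties of
$(\omega,s,<)$ and $\Ga$ are arithmetical. So in $\rL[x]$ the structure is
still the Fra\"\i ss\'e limit, and the closure of $\Ga$ is
$G=\Aut(\mathbf S)$.

By Theorem~\ref{charge} and Proposition~\ref{split}, applied in $\rL[x]$, all
finite covers of $G$ split. Moreover no open subgroup of $\Ga$ has a proper
open subgroup of finite index, since passing to closures in $G$ preserves
such indices. By Corollary~\ref{orb}, every non-empty finite set $A$ has an
element in $\OD(A)$. Thus $\GCf$ holds, and so does $\EL$, by
Theorem~\ref{el}.

Finally, let $H=\Ga_{\{0\}}$ and $Y=X/H$. This is a countable $\OD$ set whose
elements are countable sets of reals. Suppose that $\lhd$ is an $\OD$ strict
linear ordering of $Y$. For $\ga,\delta\in\Ga$, the set
$\{z\in X:z\ga H\lhd z\delta H\}$ is $\OD$ and invariant under the open
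subgroup $\ga H\ga^{-1}\cap\delta H\delta^{-1}$. By Corollary~\ref{01} it is
empty or equal to $X$. As $\Ga$ is transitive on $\omega$, the formula
\[
\ga(0)\prec\delta(0)\iff x\ga H\lhd x\delta H
\]
therefore defines a $\Ga$-invariant linear ordering $\prec$ of $\omega$. But
$\mathbf S$ contains distinct points $a,b,c$ with $s\{a,b\}=a$, $s\{b,c\}=b$
and $s\{c,a\}=c$. Elements of $\Ga$ take the pair $(a,b)$ to $(b,c)$ and to
$(c,a)$. So $a\prec b$, $b\prec c$ and $c\prec a$ are either all true or all
false, which is impossible. Hence $Y$ has no $\OD$ linear ordering.
\end{proof}

\end{document}
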